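\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Cellular automata and Lyapunov exponents\\ of finite perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tisseur bounded the entropy of a one-dimensional cellular automaton, for an invariant and shift-ergodic measure, by the entropy of the shift times the sum of two average Lyapunov exponents. These exponents follow the fastest perturbation of a whole half-line, whereas Wolfram's original exponents concern finitely many sites. We prove the inequality with smaller exponents, in which the perturbations of each length are weighted by the entropy they carry. It requires no ergodicity and holds at every finite time. For a class of measures containing the Markov and Gibbs measures, only finite perturbations remain, and invariance under the automaton can be dropped. For Bernoulli measures a single site suffices. Some condition on the measure is needed to discard the infinite perturbations: we construct a cellular automaton on a full shift, with positive metric entropy, such that every finite perturbation of almost every configuration stays in a bounded region. Another example answers Tisseur's question about the convergence of the average exponents.
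\end{abstract}

\section{Introduction}

Choose a configuration of a one-dimensional cellular automaton $F$ at random, change a few of its letters, and compare the two orbits. The sites where they differ form a pattern whose edges move with certain speeds. Wolfram took these speeds as Lyapunov exponents and asked how they are related to the spatial and temporal entropies \cite[Problem 2]{Wo85}.

The rigorous answers use another kind of perturbation. Shereshevsky \cite{Sh92} allows an arbitrary modification of a half-line and retains the worst one, at the worst position. Tisseur \cite{Ti00} averages over the position and obtains smaller exponents $I^\pm_\mu$. His main theorem states that, for a shift-ergodic and $F$-invariant measure $\mu$,
\begin{equation}\label{old}
h_\mu(F)\le h_\mu(\sigma)(I^+_\mu+I^-_\mu),
\end{equation}
where $\sigma$ is the shift. Later, Courbage and Kami\'nski \cite{CK06} gave a directional form of Shereshevsky's inequality. Bressaud and Tisseur \cite{BT07} removed the ergodicity when the exponents vanish, and Burguet \cite{Bu} obtained an inequality in higher dimension. In all these inequalities the exponents follow the worst modification of an infinite set of sites. There is also an identity for $h_\mu(F)$ in \cite{Ti07}, whose extra factor is defined by counting all the words compatible with a piece of orbit.

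\medskip
{\it The purpose of this article is to decide whether \eqref{old} remains true for finite perturbations.}
\medskip

The usual proof finds a cylinder which determines the central letters during $n$ steps. The speeds of finite perturbations provide no such cylinder, because a modification of length proportional to $n$ can be faster than all those of fixed length (Subsection \ref{compare}). Instead, we split $h_\mu(\sigma)$ into shares $\int w_k\,d\mu$, $1\le k\le\infty$, and show that the $k$-th share travels no further than the perturbations of length $k$. The resulting weighted exponents satisfy $\omega^\pm_\mu\le I^\pm_\mu$ for shift-ergodic $\mu$ ({\bf Proposition \ref{comp}}). {\it The main result, {\bf Theorem \ref{main}}, is that every measure invariant under $F$ and $\sigma$ satisfies}
\begin{equation}\label{new}
h_\mu(F)\le h_\mu(\sigma)(\omega^+_\mu+\omega^-_\mu).
\end{equation}
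The exponents $\omega^\pm_\mu$ are infima over time, so each finite time gives a bound.

The share of the infinite perturbations is the number $\delta_\mu$, the limit of the mutual information per site between a long block and its complement. It vanishes for Markov, Gibbs and weak Bernoulli measures ({\bf Proposition \ref{class}}). For shift-ergodic $\mu$ with $\delta_\mu=0$, {\bf Corollary \ref{fin}} gives
\begin{equation}\label{wolf}
h_\mu(F)\le h_\mu(\sigma)(J^+_\mu+J^-_\mu),
\end{equation}
where $J^\pm_\mu\le I^\pm_\mu$ are the average speeds of finite perturbations. For the uniform measure one may use the mean speed obtained by changing one letter at random ({\bf Theorem \ref{bern}}). {\bf Theorem \ref{noninv}} covers an arbitrary automaton started from a measure which it need not preserve, as in Wolfram's experiments.

One would like \eqref{wolf} to hold for all measures, at least on a full shift, where every finite perturbation is allowed. {\bf Theorem \ref{counter}} shows that it does not: the entropy can be positive while all finite perturbations stay bounded. Finally, {\bf Proposition \ref{osc}} shows that the sequences defining $I^\pm_\mu$ may fail to converge, which answers the question in \cite[Subsection 3.3]{Ti00}.

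\section{Preliminary}

\subsection{Symbolic systems and cellular automata}

Let $A$ be a finite alphabet, $\sigma(x)_i=x_{i+1}$ the shift on $A^\ZZ$, and $X\subset A^\ZZ$ a subshift with language $L(X)$. All intervals are intervals of $\ZZ$. We write $x_S$ for the restriction of $x$ to $S$, and use the abbreviations $x_{<j}$, $x_{\ge j}$, $x_{\ne j}$ and so on. Throughout, $F\colon X\to X$ is a cellular automaton of radius $r\ge1$, so that $F$ commutes with $\sigma$ and $(Fx)_0$ depends only on $x_{[-r,r]}$. The letter $\mu$ denotes a $\sigma$-invariant probability measure on $X$. Let $\alpha_p$ be the partition according to $x_{[-p,p]}$. If $\mu$ is $F$-invariant, then $h_\mu(F)=\lim_p h_\mu(F,\alpha_p)$.

As in \cite{Ti00}, $I^-_n(x)$ is the least $s\ge0$ such that each $y\in X$ with $y_{\le s}=x_{\le s}$ satisfies $(F^ty)_{\le0}=(F^tx)_{\le0}$ for all $t\le n$, and
\[
I^-_\mu=\liminf_{n\to\infty}\frac1n\int I^-_n\,d\mu .
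\]
The sign $-$ always refers to motion towards the left. {\it Objects with the sign $+$ are defined by exchanging left and right.} Proofs are written for the sign $-$, which is then sometimes omitted.

\subsection{Conditional entropy}

We write $H$ for Shannon entropy and $\MI$ for mutual information. For a variable $U$ with finitely many values and a sigma-algebra $\G$, put
\[
\HH(U|\G)=-\sum_u\mu(U=u|\G)\log\mu(U=u|\G).
\]
This is a $\G$-measurable function with integral $H(U|\G)$. Let $\G\subset\G'$ and $Q\in\G$. We use three standard facts.
\begin{itemize}
\item[(E1)] $E[\HH(U|\G')\,|\,\G]\le\HH(U|\G)$, by concavity.
\item[(E2)] If $\G$ and $\G'$ have the same trace on $Q$, then $\HH(U|\G')=\HH(U|\G)$ almost everywhere on $Q$.
\item[(E3)] $\int_Q\HH(U|\G)\,d\mu\le\int_Q-\log q(U)\,d\mu$ for every probability vector $q$.
\end{itemize}

\section{Lyapunov exponents of finite perturbations}

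\subsection{The propagation maps}

For $0\le k\le\infty$, let $\G_k$ be the sigma-algebra generated by the coordinates outside $[0,k)$. In particular $\G_\infty$ is generated by $x_{<0}$. Let $V_k(x)$ be the set of $y\in X$ which agree with $x$ outside $[0,k)$. For $y\in V_\infty(x)$, let $d^-_n(x,y)$ be the largest $j\ge1$ such that $(F^tx)_{-j}\ne(F^ty)_{-j}$ for some $t\le n$, or $0$ if there is none. Put
\[
D^-_{k,n}(x)=\max_{y\in V_k(x)}d^-_n(x,y).
\]
This quantity is nondecreasing in $k$ and at most $rn$.

\begin{lem}\label{basic}
{\rm(a)} For $j\ge1$, the set $\{D^-_{k,n}<j\}$ belongs to $\G_k$. On this set the letters $(F^tx)_i$ with $i\le-j$ and $t\le n$ are $\G_k$-measurable.

{\rm(b)} $D^-_{k,n}(\sigma^ix)\le D^-_{k+N,n}(x)+N$ for $0\le i<N$.

{\rm(c)} $D^-_{\infty,n}$ and $I^-_n$ have the same distribution.
\end{lem}

\begin{proof}
For a clopen set $C$, the set $\{x: V_k(x)\cap C\ne\emptyset\}$ is the preimage of a compact set under the projection which forgets $[0,k)$. Hence it belongs to $\G_k$. Now $D_{k,n}(x)<j$ means that the letters in (a) are constant on $V_k(x)$, and (a) follows.

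A modification of $\sigma^ix$ in $[0,k)$ is the shift of a modification of $x$ in $[i,i+k)\subset[0,k+N)$, which gives (b). For $j\ge1$, the definitions show that $I^-_n(x)\ge j$ if and only if $D^-_{\infty,n}(\sigma^jx)\ge j$, which gives (c).
\end{proof}

\begin{defi}
The exponents of finite perturbations are
\[
J^\pm_\mu=\sup_{k<\infty}\,\liminf_{n\to\infty}\frac1n\int D^\pm_{k,n}\,d\mu .
\]
Replacing $\liminf$ by $\limsup$ defines $\bar J^\pm_\mu$. The single-site exponents $v^\pm_\mu$ are the essential suprema of $\limsup_n D^\pm_{1,n}/n$.
\end{defi}

By Lemma \ref{basic}(c), $J^\pm_\mu\le I^\pm_\mu$. We say that a measure on $X=A^\ZZ$ has {\it finite energy} if $\mu(x_0=a\,|\,x_{\ne0})>0$ almost everywhere for each $a\in A$.

\begin{pro}\label{single}
If $\mu$ has finite energy, then $\bar J^\pm_\mu\le v^\pm_\mu$.
\end{pro}

\begin{proof}
By finite energy, the finite modifications of the points of a null set form a null set. So for almost every $x$, every finite modification $y$ of $x$ and every $i$, we have $\limsup_nD_{1,n}(\sigma^iy)/n\le v_\mu$. A point of $V_k(x)$ is reached from $x$ by at most $k$ changes of one letter. Therefore $\limsup_nD_{k,n}(x)/n\le v_\mu$, and the reverse Fatou lemma concludes.
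\end{proof}

\subsection{Weighted Lyapunov exponents}

Put $\eta_k=\HH(x_0|\G_k)$, so that $\eta_0=0$ and $\int\eta_\infty\,d\mu=h_\mu(\sigma)$. Define
\[
w^-_k=\eta_k-E[\eta_{k-1}|\G_k]\quad(1\le k<\infty),\qquad
w^-_\infty=\eta_\infty-\lim_{k\to\infty}E[\eta_k|\G_\infty].
\]
By (E1) the last sequence is nondecreasing and all the weights are nonnegative. For finite $k$, $w^-_k$ is the mutual information between the two end letters of $[0,k)$, given the configuration outside. The weights do not depend on $F$, and by telescoping
\begin{equation}\label{total}
\sum_{1\le k\le\infty}\int w^\pm_k\,d\mu=h_\mu(\sigma).
\end{equation}

\begin{lem}\label{delta}
Let $\Delta_k=\MI(x_{[0,k)};x_{\ZZ\setminus[0,k)})$. The limit $\delta_\mu=\lim_k\Delta_k/k$ exists, and
\[
\delta_\mu=\int w^\pm_\infty\,d\mu=\lim_{k\to\infty}\MI(x_0;x_{\ge k}\,|\,x_{<0}).
\]
\end{lem}

\begin{proof}
We have $\MI(x_0;x_{\ge k}|x_{<0})=h_\mu(\sigma)-\int\eta_k\,d\mu$, which tends to $\int w^-_\infty\,d\mu$. The chain rule and stationarity give $\Delta_k=H(x_{[0,k)})-\sum_{l=1}^k\int\eta_l\,d\mu$. So $\Delta_k/k$ has the same limit. Finally, $\Delta_k$ is unchanged when left and right are exchanged.
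\end{proof}

\begin{defi}
The weighted Lyapunov exponents are
\[
\omega^\pm_\mu=\frac1{h_\mu(\sigma)}\,\inf_{n\ge1}\,\frac1n\sum_{1\le k\le\infty}\int w^\pm_kD^\pm_{k,n}\,d\mu ,
\]
with $\omega^\pm_\mu=0$ if $h_\mu(\sigma)=0$.
\end{defi}

\begin{pro}\label{comp}
If $\mu$ is $\sigma$-ergodic, then
\[
h_\mu(\sigma)\,\omega^\pm_\mu\le\sup_{k<\infty}\,\liminf_{n\to\infty}\frac1n\int\Big((h_\mu(\sigma)-\delta_\mu)D^\pm_{k,n}+\delta_\mu I^\pm_n\Big)d\mu .
\]
In particular $\omega^\pm_\mu\le I^\pm_\mu$, and $\omega^\pm_\mu\le J^\pm_\mu$ when $\delta_\mu=0$.
\end{pro}

\begin{proof}
Let $W\ge0$ be integrable and put $W_N=\frac1N\sum_{0\le i<N}W\circ\sigma^i$. Shift invariance and Lemma \ref{basic}(b) give, for $k\le\infty$,
\begin{align*}
\int WD_{k,n}\,d\mu&\le\int W_N\,(D_{k+N,n}+N)\,d\mu\\
&\le\int W d\mu\,\Big(\int D_{k+N,n}\,d\mu+N\Big)+rn\Big\|W_N-\int Wd\mu\Big\|_1 .
\end{align*}
The last norm tends to $0$ as $N\to\infty$, by the ergodic theorem.

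Fix a finite $K$ and cut the sum defining $\omega_\mu$ into three parts. The terms with $k\le K$ add up to at most $\int WD_{K,n}\,d\mu$, where $W=w_1+\dots+w_K$ has integral at most $h_\mu(\sigma)-\delta_\mu$. We apply the estimate above to this integral. We also apply it to the term $k=\infty$, with $W=w_\infty$, and use Lemma \ref{basic}(c). The remaining terms add up to at most $rn\sum_{K<k<\infty}\int w_k\,d\mu$. Divide by $n$, take the lower limit in $n$, and let $N$ and then $K$ tend to infinity. This proves the inequality. The bound by $I^\pm_\mu$ follows from $\int D_{k,n}\,d\mu\le\int I_n\,d\mu$.
\end{proof}

\section{Measures giving no weight to infinite perturbations}

Recall that $\mu$ is {\it weak Bernoulli} if the total variation distance between the law of $(x_{\le0},x_{\ge k})$ and the product of its two marginals tends to $0$. This holds for the Gibbs measures of H\"older potentials on mixing subshifts of finite type \cite{Bo75}.

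\begin{pro}\label{class}
One has $\delta_\mu=0$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\MI(x_{<0};x_{\ge0})<\infty$. This includes the Markov measures and their images under block maps.
\item[\rm(b)] $\mu$ is weak Bernoulli.
\item[\rm(c)] $\mu$ is a Gibbs measure on $A^\ZZ$ for a shift-invariant, absolutely summable interaction.
\end{itemize}
\end{pro}

\begin{proof}
We use Lemma \ref{delta}. In case (a), stationarity and the chain rule give, for every $K$,
\[
\sum_{k=1}^K\MI(x_0;x_{\ge k}|x_{<0})=\MI(x_{[-K,0)};x_{\ge0}\,|\,x_{<-K})\le\MI(x_{<0};x_{\ge0}).
\]
Hence the terms of the sum tend to $0$.

The conditional entropy of an $A$-valued variable is uniformly continuous for the total variation distance, with a modulus depending only on $\#A$. In case (b) this gives $H(x_0|x_{<0},x_{\ge k})\to H(x_0|x_{<0})$.

In case (c), the total interaction between $[0,k)$ and its complement is uniformly $o(k)$. So the conditional probability of a word on $[0,k)$, given the outside, is within a factor $e^{o(k)}$ of its probability. Thus $\Delta_k=o(k)$.
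\end{proof}

\begin{rem}
At the other extreme, $\delta_\mu=h_\mu(\sigma)$ for the bilaterally deterministic processes of Ornstein and Weiss \cite{OW75}.
\end{rem}

\section{Main results}

Theorem \ref{main} follows from two lemmas. Lemma \ref{split} bounds the entropy by the information entering through the two ends of a long window, an idea which goes back to Milnor and Sinai \cite{Mi88,Si85}. Lemma \ref{key} bounds the contribution of one initial letter to this information.

Consider the finite arrays
\[
U^-_n(x)=\big((F^tx)_{(-r,0]}\big)_{1\le t\le n},\qquad U^-_{n,j}=U^-_n\circ\sigma^{-j},
\]
and put $\Phi^-_n=H(U^-_n|x_{\le0})$. Since $U^-_n$ is a function of $x_{\le rn}$, the chain rule and stationarity give
\begin{equation}\label{chain}
\Phi^-_n=\sum_{j=1}^{rn}\MI(x_j;U^-_n|x_{<j})=\sum_{j=1}^{rn}\MI(x_0;U^-_{n,j}|x_{<0}).
\end{equation}

\begin{lem}\label{split}
If $\mu$ is $F$-invariant, then $h_\mu(F)\le\Phi^-_n/n+\Phi^+_m/m$ for all $n,m\ge1$.
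\end{lem}

\begin{proof}
Fix $p\ge r$ and put $R_t=(F^tx)_{[-p,p]}$. The word $R_{t+1}$ is determined by $R_t$ together with its own first $r$ and last $r$ letters. Hence $R_0,\dots,R_N$ are determined by $R_0$ and the arrays
\[
U^-_n(\sigma^pF^\tau x)\ \ (\tau\in n\ZZ),\qquad U^+_m(\sigma^{-p}F^\tau x)\ \ (\tau\in m\ZZ),\qquad 0\le\tau<N.
\]
List these arrays by increasing $\tau$. The word $R_\tau$ is determined by $R_0$ and the arrays of index smaller than $\tau$. By the chain rule and the invariance of $\mu$ under $F$ and $\sigma$,
\[
H(R_0,\dots,R_N)\le H(R_0)+\Big\lceil\frac Nn\Big\rceil H(U^-_n|x_{[-2p,0]})+\Big\lceil\frac Nm\Big\rceil H(U^+_m|x_{[0,2p]}).
\]
Divide by $N$, and let $N$ and then $p$ tend to infinity. By martingale convergence, the two conditional entropies tend to $\Phi^-_n$ and $\Phi^+_m$.
\end{proof}

\begin{lem}\label{key}
For all $n,j\ge1$,
\[
\MI(x_0;U^-_{n,j}|x_{<0})\le\sum_{1\le k\le\infty}\int_{\{D^-_{k,n}\ge j\}}w^-_k\,d\mu .
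\]
\end{lem}

\begin{proof}
Let $\G'_k$ be generated by $\G_k$ and $U_{n,j}$. Put $\zeta_k=\HH(x_0|\G'_k)$ and $Q_k=\{D_{k,n}<j\}$. By Lemma \ref{basic}(a) and (E2), $Q_k\in\G_k$ and $\zeta_k=\eta_k$ on $Q_k$.

Let $l<k\le\infty$. Since $Q_k\subset Q_l$, we have $\zeta_k-\zeta_l=\eta_k-\eta_l$ on $Q_k$. The complement of $Q_k$ belongs to $\G'_k\subset\G'_l$, so by (E1) the integral of $\zeta_k-\zeta_l$ over it is nonnegative. Therefore
\[
\int(\zeta_k-\zeta_l)\,d\mu\ge\int_{Q_k}\big(\eta_k-E[\eta_l|\G_k]\big)\,d\mu .
\]
The right side equals $\int_{Q_k}w_k\,d\mu$ when $k$ is finite and $l=k-1$. It is at least $\int_{Q_\infty}w_\infty\,d\mu$ when $k=\infty$. Add these inequalities along the sequence $0,1,\dots,K,\infty$ and let $K\to\infty$. As $\zeta_0=0$, we obtain
\[
H(x_0|x_{<0},U_{n,j})=\int\zeta_\infty\,d\mu\ge\sum_{1\le k\le\infty}\int_{Q_k}w_k\,d\mu .
\]
Subtracting this from \eqref{total} proves the lemma.
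\end{proof}

Summing Lemma \ref{key} over $j$ and using \eqref{chain} gives $\Phi^\pm_n\le\sum_k\int w^\pm_kD^\pm_{k,n}\,d\mu$. With Lemma \ref{split}, this proves the main result.

\begin{thm}\label{main}
Let $\mu$ be invariant under $F$ and $\sigma$. For all $n,m\ge1$,
\[
h_\mu(F)\le\sum_{1\le k\le\infty}\int\Big(w^-_k\,\frac{D^-_{k,n}}n+w^+_k\,\frac{D^+_{k,m}}m\Big)d\mu .
\]
Equivalently, $h_\mu(F)\le h_\mu(\sigma)(\omega^+_\mu+\omega^-_\mu)$.
\end{thm}

\begin{rem}
By Proposition \ref{comp}, this implies \eqref{old}. The computation in \cite{Ti00} ends with the lower limit of $\frac1n\int(I^+_n+I^-_n)\,d\mu$. Passing from there to the sum of the two lower limits needs an argument, since the sequences need not converge (Proposition \ref{osc}). The two independent times in Lemma \ref{split} supply it.
\end{rem}

Propositions \ref{comp} and \ref{single} now give the following.

\begin{cor}\label{fin}
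Let $\mu$ be $\sigma$-ergodic and $F$-invariant with $\delta_\mu=0$, for instance one of the measures of Proposition \ref{class}. Then
\[
h_\mu(F)\le h_\mu(\sigma)(J^+_\mu+J^-_\mu).
\]
If $\mu$ also has finite energy, then $h_\mu(F)\le h_\mu(\sigma)(v^+_\mu+v^-_\mu)$.
\end{cor}

For a Bernoulli measure, $w^\pm_1=h_\mu(\sigma)$ and the other weights vanish. In this case one can also take into account which letters produce a fast perturbation. Let $x^a$ be the configuration obtained by replacing $x_0$ by $a$.

\begin{thm}\label{bern}
Let $\mu=\pi^\ZZ$ be an $F$-invariant Bernoulli measure on $X=A^\ZZ$. For every $n\ge1$,
\begin{equation}\label{letters}
h_\mu(F)\le\frac1n\sum_{\pm}\sum_{j\ge1}\int-\log\pi\{a: d^\pm_n(x,x^a)<j\}\,d\mu(x).
\end{equation}
If $\mu$ is uniform and $q=\#A\ge2$, it follows that
\[
h_\mu(F)\le\log q\int\frac1{q-1}\sum_{a\ne x_0}\frac{d^+_n(x,x^a)+d^-_n(x,x^a)}n\,d\mu(x).
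\]
\end{thm}

\begin{proof}
Write $U=U^-_{n,j}$. Since the letters are independent,
\[
\MI(x_0;U|x_{<0})\le\MI(x_0;U,x_{>0}|x_{<0})=\MI(x_0;U|x_{\ne0})=H(U|x_{\ne0}).
\]
The last term equals $\int-\log\pi\{a:U(x^a)=U(x)\}\,d\mu$. Moreover $d^-_n(x,x^a)<j$ implies $U(x^a)=U(x)$. So \eqref{letters} follows from \eqref{chain} and Lemma \ref{split}.

For the uniform measure, use the convexity bound $-\log(i/q)\le\frac{q-i}{q-1}\log q$ for $1\le i\le q$, and the identity $\sum_j\#\{a:d_n(x,x^a)\ge j\}=\sum_ad_n(x,x^a)$.
\end{proof}

\subsection*{An inequality without invariance under the automaton}

When $F$ does not preserve $\mu$, define the temporal entropy and the limiting spatial entropy by
\[
\bar h_\mu(F)=\sup_p\,\limsup_{n\to\infty}\frac1nH\Big(\bigvee_{t=0}^nF^{-t}\alpha_p\Big),\qquad
h^\infty_\mu(\sigma)=\lim_{m\to\infty}h_{F^m\mu}(\sigma).
\]
The last sequence is nonincreasing, so $h^\infty_\mu(\sigma)\le h_\mu(\sigma)$. The proof below is a block version of Han's inequality \cite{Ha78} and of its classical use to bound entropy by influences \cite[Chapter 4]{BLM}. The same idea underlies Theorem \ref{bern}.

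\begin{thm}\label{noninv}
Let $\mu$ be $\sigma$-ergodic with $\delta_\mu=0$. For every cellular automaton $F$ on $X$,
\[
\bar h_\mu(F)\le h^\infty_\mu(\sigma)(\bar J^+_\mu+\bar J^-_\mu).
\]
If $\mu$ has finite energy, $\bar J^\pm_\mu$ can be replaced by $v^\pm_\mu$.
\end{thm}

\begin{proof}
Fix $p,m,k$. Put $h_m=h_{F^m\mu}(\sigma)$ and $Y=((F^tx)_{[-p,p]})_{m\le t\le n}$. Let $B$ range over the intervals $[ik,(i+1)k)$ which meet $[-p-rn,p+rn]$. There are $2rn/k+O(1)$ of them, and $Y$ is a function of $x_S$, where $S$ is their union. Hence
\begin{align*}
H(Y)=H(x_S)-H(x_S|Y)&\le\sum_B\big(H(x_B)-H(x_B|Y,x_{B^c})\big)\\
&=\sum_B\big(\Delta_k+H(Y|x_{B^c})\big).
\end{align*}
Let $P_B$ be the set of $x$ such that $Y(y)\ne Y(x)$ for some $y\in X$ equal to $x$ outside $B$. As in Lemma \ref{basic}(a), $P_B$ is measurable with respect to $x_{B^c}$, and $\HH(Y|x_{B^c})$ vanishes outside $P_B$.

Let $\xi$ be the restriction of $F^mx$ to $B+[-rm,rm]$, and let $q$ be its law. The array $Y$ is a function of $\xi$ and $x_{B^c}$. So (E3) gives
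\[
H(Y|x_{B^c})\le\int_{P_B}\HH(\xi|x_{B^c})\,d\mu\le\int_{P_B}-\log q(\xi)\,d\mu\le kh_m\,\mu(P_B)+\varepsilon_k,
\]
where $\varepsilon_k=\|\log q(\xi)+kh_m\|_1$ does not depend on $B$. The measure $F^m\mu$ is $\sigma$-ergodic, so $\varepsilon_k=o(k)$ by the Shannon--McMillan theorem.

If $B=[ik,(i+1)k)$ with $ik>p$, then $\mu(P_B)\le\mu(D^-_{k,n}\ge ik-p)$. These terms add up to at most $1+\frac1k\int D^-_{k,n}\,d\mu$. The intervals to the left of $-p$ are treated in the same way, and at most $2p+1$ intervals meet $[-p,p]$. Thus
\[
\limsup_{n\to\infty}\frac{H(Y)}n\le\frac{2r}k(\Delta_k+\varepsilon_k)+h_m(\bar J^+_\mu+\bar J^-_\mu).
\]
The omitted times $t<m$ do not affect the left side. Let $k$ and then $m$ tend to infinity, and take the supremum over $p$. The last assertion follows from Proposition \ref{single}.
\end{proof}

\section{Examples}

\subsection{Comparison of the inequalities}\label{compare}

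In the four examples of this subsection, all the exponents with sign $+$ vanish.

\medskip\noindent
{\it Equality in \eqref{new}, with an arbitrarily large loss in \eqref{old}.}
Let $X$ consist of the configurations on $\{0,1,0',1'\}$ whose primed letters occupy exactly one residue class modulo $m$. Under $\mu$ the class is uniform and the bits are independent and fair. Let $F$ move the primed letters $m$ sites to the left and fix the others. Then $h_\mu(F)=h_\mu(\sigma)=\log2$ and $I^-_\mu=m$. The only nonzero weight is $w_1=\log 2$. Moreover $D^-_{1,n}$ equals $mn$ if $x_0$ is primed and $0$ otherwise. So $\omega^-_\mu=1$.

\medskip\noindent
{\it Tisseur's sensitive automaton} \cite[Subsection 6.2]{Ti00}.
This is the product of the binary shift with a one-sided automaton on $\{0,1,2\}^\ZZ$ in which the letter $2$ stops all perturbations. For the uniform measure its entropy is $\log2$, while \eqref{old} gives $\log6$. Let $-\tau(x)$ be the last negative site carrying a $2$; the function $\tau$ is integrable. The probability in \eqref{letters} is always at least $1/6$. It is at least $1/2$ for $j>\tau$, and equals $1$ for $j>\max(n,\tau)$. Letting $n\to\infty$ in \eqref{letters} gives the exact value $\log2$.

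\medskip\noindent
{\it A case where $J^-_\mu=0<I^-_\mu$.}
We adapt an example of Gilman \cite{Gi87}. On $\{0,1,2\}^\ZZ$, let $0$ be an empty site, $1$ a particle moving left at speed one, and $2$ a fixed obstacle. A particle which enters an obstacle disappears together with it. Let $\mu$ be the uniform measure on $\{0,2\}^\ZZ$. A perturbation in $[0,k)$ never passes the $k$-th obstacle to its left, so $J^-_\mu=0$. If $[0,\infty)$ is filled with particles, one of the first $j+1$ reaches $-j$ by time $2j$. So $I^-_\mu\ge1/2$.

\medskip\noindent
{\it The new inequalities can be strict.}
Take $F(a,b)_i=(a_{i+1}+b_i,a_i)$ modulo $2$, with the uniform measure. Every finite perturbation moves left at speed one, so \eqref{new} and \eqref{wolf} give $\log4$. Only one bit enters a window at each step, so $h_\mu(F)\le\log2$.

\subsection{Average exponents which are not limits}

\begin{pro}\label{osc}
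There are a cellular automaton on a full shift and an invariant, $\sigma$-ergodic measure $\mu$ for which $\frac1n\int I^-_n\,d\mu$ has lower limit $0$ and upper limit $1$.
\end{pro}

\begin{proof}
On the alphabet $\{0,1\}^3$ put $F(a,b,u)_i=(a_i,\,b_{i-1},\,u_{i+1}\mathbf 1_{a_i=b_i})$. Let $\nu$ be a shift-invariant measure on $\{0,1\}^\ZZ$. Define $\mu_\nu$ by taking $u=0$, and $a$, $(b_{2i})_i$, $(b_{2i+1})_i$ independent with law $\nu$. This measure is invariant under $F$ and $\sigma$, and it is $\sigma$-ergodic if $\nu$ is mixing. The function $f_n(\nu)=\frac1n\int I^-_n\,d\mu_\nu$ is weakly continuous, with values in $[0,1]$.

Only the third track can carry a difference to the left. A letter $1$ starting on this track at a site $l\ge0$ must pass the test $a_i=b_{2i+1-l}$ to enter the site $i<l$. A perturbation of $[0,\infty)$ can arrange the tests with $i\ge0$. So, when $u=0$, we have $D^-_{\infty,n}\ge j$ if and only if there is $l\in[0,n-j]$ such that
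\[
a_i=b_{2i+1-l}\qquad\text{for all } -j\le i<0 .
\]
If $\nu$ is carried by one orbit of period $q$, some even $l<2q$ satisfies all these equalities, and $f_n(\nu)\to1$. If $\nu$ is a Markov measure of any order with positive transition probabilities, then $\mu_\nu(D^-_{\infty,n}\ge j)\le Cn\theta^j$ with $\theta<1$, and $f_n(\nu)\to0$.

Both classes of measures are weakly dense (see \cite{Pa61} for the first). Therefore the three $G_\delta$ sets $\{\limsup f_n=1\}$, $\{\liminf f_n=0\}$ and $\{\nu:\mu_\nu\text{ is $\sigma$-ergodic}\}$ are dense. By Baire's theorem they intersect.
\end{proof}

\subsection{Positive entropy with bounded finite perturbations}

We now show that the hypothesis $\delta_\mu=0$ cannot be removed from Corollary \ref{fin}, even on a full shift. A stream of redundant data will move through motionless correcting devices of unbounded size. Hierarchical correction in cellular automata is familiar from the work of G\'acs \cite{Ga01}. Here the construction stays simple because each cell is allowed to write only once, so that a damaged device creates only finitely many errors.

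Subshifts as in the next lemma are known \cite{LS99}; we include a construction. Put $B=\{0,1\}^2$.

\begin{lem}\label{Z}
There is a subshift $Z\subset B^\ZZ$ of positive topological entropy in which any two distinct points differ at infinitely many sites.
\end{lem}

\begin{proof}
For each $N$, a point $\theta$ of the Thue--Morse subshift is cut in a unique and locally recognizable way into the two substitution words of length $2^N$, which we call $N$-blocks \cite{Qu}. These two words differ at every site. Let $Z$ consist of the pairs $(\theta,\xi)$, with $\xi\in\{0,1\}^\ZZ$, such that for each $k\ge1$, in each $(2k+1)$-block of $\theta$, the sum of $\xi$ over each residue class modulo $2^k$ is even.

Suppose that $(\theta,\xi),(\theta',\xi')\in Z$ differ at finitely many sites. Then $\theta$ and $\theta'$ have the same cuts. One difference between them would produce $2^N$ differences for every $N$, so $\theta=\theta'$. For large $k$, each class modulo $2^k$ contains at most one difference between $\xi$ and $\xi'$. The parity conditions then force $\xi=\xi'$.

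Inside an $N$-block, the conditions with $2k+1\le N$ are at most $\sum_{k\ge1}2^{N-k-1}=2^{N-1}$ homogeneous linear equations in $2^N$ bits. Repeat any solution in all the $N$-blocks. The conditions with $2k+1>N$ then hold too, since the two halves of a $(2k+1)$-block contribute equally. So the entropy is at least $\frac12\log2$.
\end{proof}

By compactness, there is a nondecreasing function $m$ such that two words of $L(Z)$ of length $l+2m(l)$ are equal whenever they share their first $m(l)$ and their last $m(l)$ letters. Put $l_1=1$ and
\[
n_k=l_k+2m(l_k),\quad M_k=n_k+m(n_k+2l_k),\quad l_{k+1}=l_k+2n_k(1+2n_k)^k .
\]
Let $\mathcal R_k$ be the finite set of rewriting rules $pvq\to pv'q$, on words over $B$, with
\[
|p|=|q|=M_k,\qquad|v|=|v'|=l_k,\qquad v\ne v',\qquad pv'q\in L(Z).
\]
To apply a rule to $y\in B^\ZZ$ is to replace one occurrence of its left side by its right side. Call an interval $S$ {\it illegal} for $y$ if $y_S\notin L(Z)$. By the choice of $m$, the central interval of length $n_k$ in an occurrence of $pvq$ is illegal. In particular no rule applies to a point of $Z$. We say that $y$ is {\it $k$-close} to $z$ if they agree outside an interval of length $l_k$.

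\begin{lem}\label{rules}
Let $y$ be $k$-close to $z\in Z$.

{\rm(a)} Any finite succession of applications of rules from $\mathcal R_1\cup\dots\cup\mathcal R_k$ turns $y$ into a configuration which is $(k+1)$-close to $z$.

{\rm(b)} If $y\ne z$, some rule of $\mathcal R_k$ applies to $y$. Every application of a rule of $\mathcal R_k$ to $y$ gives $z$.
\end{lem}

\begin{proof}
(a) For $j\le k$, let $N_j$ count the illegal intervals of length $n_j$. Initially $N_j\le2n_k$. Consider an application of a rule of $\mathcal R_i$. For $j\le i$, each interval of length $n_j$ which meets the rewritten word $v$ lies afterwards inside $pv'q$, and so is legal. Thus $N_j$ does not increase for $j<i$, and $N_i$ decreases strictly. For $i<j\le k$, $N_j$ increases by at most $l_i+n_j\le2n_k$.

If $f_j$ is the number of applications of rules of $\mathcal R_j$, it follows that $f_j\le2n_k(1+f_1+\dots+f_{j-1})$. Hence $f_1+\dots+f_k<(1+2n_k)^k$. Each application changes letters only inside an illegal interval of length at most $n_k$, and such an interval already contains a difference with $z$. So each application extends an interval containing all the differences by at most $n_k$ on each side. The final length is at most $l_{k+1}$.

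(b) Let $E$ be an interval of length $l_k$ containing the differences. If $y\ne z$, the rule with $v=y_E$, $v'=z_E$ and margins $p,q$ read from $z$ applies.

Now let $y'$ result from any application of a rule of $\mathcal R_k$. The central interval of length $n_k$ was illegal, so it meets $E$. Therefore $y'$ and $z$ agree outside the concentric interval of length $l'=n_k+2l_k$. Enlarged by $m(l')$ on each side, this interval still lies inside the word $pv'q\in L(Z)$. The definition of $m(l')$ gives $y'=z$.
\end{proof}

\noindent{\it The automaton.}
The alphabet is $A=C\times B\times\{0,1\}$, where
\[
C=\{\sN,\sS,\sE\}\cup\{\sT_b,\sW_b: b\in B\}.
\]
The three tracks hold instructions, data and signals. The letters of $C$ stand for neutral, source, emitter, tester and writer. Define $(c',z',s')=F(c,z,s)$ as follows.
\begin{itemize}
\item If $c_i=\sW_b$ and $s_{i+1}=1$, then $z'_i=b$ and $c'_i=\sE$. Otherwise $z'_i=z_{i+1}$ and $c'_i=c_i$, except that $\sE$ becomes $\sN$.
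\item $s'_i=1$ if $c_i\in\{\sS,\sE\}$, or if $c_i=\sT_b$, $z_{i+1}=b$ and $s_{i+2}=1$. Otherwise $s'_i=0$.
\end{itemize}
This automaton is one-sided with radius $2$. Writers are never created, so each site overwrites the data at most once along any orbit.

\medskip
\noindent{\it The measure.}
The {\it module} of a rule $u\to u'$ with $|u|=L$ is the word
\[
\sW_{u'_L}\cdots\sW_{u'_1}\;\sT_{u_1}\sN\,\sT_{u_2}\sN\cdots\sT_{u_L}\sN\;\sS .
\]
Let $P_k$ be a concatenation of the modules of all the rules of $\mathcal R_k$, and let $P_0=\sN$. Choose probabilities $q_k>0$, $k\ge0$, with $\sum q_k|P_k|<\infty$. Let $\rho$ be the stationary law of a concatenation of independent words $P_k$ drawn with these probabilities. It is a factor of a positive recurrent aperiodic Markov chain, hence mixing. Let $\nu$ be an ergodic measure of positive entropy on $Z$.

Put $s(c,z)_i=1$ if, for some $j\ge0$, the word
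\[
\sT_{z_i}\sN\,\sT_{z_{i+1}}\sN\cdots\sT_{z_{i+j-1}}\sN\,\sS
\]
occurs in $c$ starting at the site $i$, and $s(c,z)_i=0$ otherwise. Let $\mu$ be the law of $(c,z,s(c,z))$ under $\rho\times\nu$.

\begin{thm}\label{counter}
The measure $\mu$ is $\sigma$-ergodic and $F$-invariant, and $h_\mu(F)>0$. For $\mu$-almost every $x$ and every $y\in A^\ZZ$ which differs from $x$ at finitely many sites, there is a finite interval outside which $F^tx$ and $F^ty$ agree for all $t\ge0$. In particular $J^\pm_\mu=\bar J^\pm_\mu=0$, and \eqref{wolf} fails.
\end{thm}

\begin{proof}
The product of a mixing and an ergodic measure is ergodic, so $\mu$ is $\sigma$-ergodic. Let $x=(c,z,s(c,z))$, where $z\in Z$ and $c$ is a concatenation of words $P_k$ whose indices are unbounded towards the left. Almost every point has this form. No left side of a rule occurs in $z$, so no writer has a signal immediately to its right. The local rule then gives
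\[
F(c,z,s(c,z))=(c,\sigma z,s(c,\sigma z)).
\]
Hence $\mu$ is $F$-invariant and $h_\mu(F)=h_\nu(\sigma)>0$.

Let $y$ be a finite modification of $x$. Since $F$ is one-sided, no difference moves to the right. For each site $a$, define the {\it stream} $z^a\in B^\ZZ$ as follows: $z^a_{a+t}$ is the data letter of $F^ty$ at $a$ for $t\ge0$, and $z^a_l=z_l$ for $l<a$. We have $z^a=z$ for large $a$. The streams $z^a$ and $z^{a+1}$ differ in at most two places, namely the index $a$ and one letter written at the site $a$. So every stream is a finite modification of $z$.

\smallskip
{\it Claim. Suppose that $y_{\le a}=x_{\le a}$ and that the module of $u\to u'$ occupies $[a',a)$. Then $z^{a'}$ is obtained from $z^a$ by applying this rule to the leftmost occurrence of $u$, and $z^{a'}=z^a$ if there is no occurrence.}
\smallskip

Let $e=a'+L$ be the site of the leftmost tester. There is no writer in $[e,a)$, so at time $t$ the data letter at $i\in[e,a]$ is $z^a_{i+t}$. The signals in $[e,a)$ at time $t$ are those of $s(c,\sigma^tz^a)$. Indeed, at time $0$ they involve only data with index less than $a$, and the local rule gives the induction step. Thus the site $e$ carries a signal at time $t$ exactly when $u$ occurs in $z^a$ at the index $e+t$. An occurrence starting before $e$ would lie in the part where $z^a=z$, which is impossible.

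If $u$ does not occur, nothing is written. Otherwise let $e+t$ be its first occurrence. By induction on $j=1,\dots,L$, the writer at $e-j$ sees its first signal at time $t+2j-2$. It carries the data letter $u'_j$ at time $t+2j-1$, and it carries a signal at time $t+2j$. The letter it writes has index $(e-j)+(t+2j-1)=e+t+j-1$ in the stream, and it never writes again. This proves the claim.

\smallskip
Choose a site $a$ to the left of the modification, at the beginning of one of the words $P_i$. Choose $k\ge1$ such that $z^a$ is $k$-close to $z$. Follow the stream to the left until the first word $P_{k'}$ with $k'>k$. The words $P_0$ do not alter it. By the claim and Lemma \ref{rules}(a), the stream entering $P_{k'}$ is $(k+1)$-close, hence $k'$-close, to $z$. The word $P_{k'}$ contains the module of every rule of $\mathcal R_{k'}$. By Lemma \ref{rules}(b), we get $z^{a^*}=z$ at its left end $a^*$.

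The instructions at $a^*-1$ and $a^*-2$ belong to $\{\sN,\sS\}$. So the only thing that the sites to the left of $a^*$ read in $[a^*,\infty)$ is the data letter at $a^*$. This letter is the same along both orbits. Hence $F^tx$ and $F^ty$ agree on $(-\infty,a^*)$ for all $t$.

For finite $k$ the set $V_k(x)$ is finite, so $\sup_nD^\pm_{k,n}(x)<\infty$ almost everywhere. Dominated convergence gives $\bar J^\pm_\mu=0$.
\end{proof}

\noindent{\bf Question:} The automaton of Theorem \ref{counter} is not surjective. Does \eqref{wolf} hold for every invariant, shift-ergodic measure of a surjective cellular automaton on a full shift?

\begin{thebibliography}{99}
\small
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, {\it Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{Bo75} R. Bowen, {\it Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
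\bibitem{BT07} X. Bressaud, P. Tisseur, On a zero speed sensitive cellular automaton, {\it Nonlinearity} 20 (2007); arXiv:1206.5924.
\bibitem{Bu} D. Burguet, Rescaled entropy of cellular automata, arXiv:2005.08585.
\bibitem{CK06} M. Courbage, B. Kami\'nski, Space-time directional Lyapunov exponents for cellular automata, {\it J. Stat. Phys.} 124 (2006); arXiv:nlin/0603058.
\bibitem{Ga01} P. G\'acs, Reliable cellular automata with self-organization, {\it J. Stat. Phys.} 103 (2001); arXiv:math/0003117.
\bibitem{Gi87} R. H. Gilman, Classes of linear automata, {\it Ergodic Theory Dynam. Systems} 7 (1987), 105--118.
\bibitem{Ha78} T. S. Han, Nonnegative entropy measures of multivariate symmetric correlations, {\it Information and Control} 36 (1978).
\bibitem{LS99} D. Lind, K. Schmidt, Homoclinic points of algebraic $\ZZ^d$-actions, {\it J. Amer. Math. Soc.} 12 (1999).
\bibitem{Mi88} J. Milnor, On the entropy geometry of cellular automata, {\it Complex Systems} 2 (1988).
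\bibitem{OW75} D. Ornstein, B. Weiss, Every transformation is bilaterally deterministic, {\it Israel J. Math.} 21 (1975).
\bibitem{Pa61} K. R. Parthasarathy, On the category of ergodic measures, {\it Illinois J. Math.} 5 (1961).
\bibitem{Qu} M. Queff\'elec, {\it Substitution Dynamical Systems: Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.
\bibitem{Sh92} M. A. Shereshevsky, Lyapunov exponents for one-dimensional cellular automata, {\it J. Nonlinear Sci.} 2 (1992).
\bibitem{Si85} Ya. G. Sinai, An answer to a question by J. Milnor, {\it Comment. Math. Helv.} 60 (1985).
\bibitem{Ti00} P. Tisseur, Cellular automata and Lyapunov exponents, {\it Nonlinearity} 13 (2000); arXiv:math/0312136.
\bibitem{Ti07} P. Tisseur, Equalities, inequalities between density flow, spatial and temporal entropies of cellular automata, arXiv:math/0702426.
\bibitem{Wo85} S. Wolfram, Twenty problems in the theory of cellular automata, {\it Physica Scripta} T9 (1985).
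\end{thebibliography}

\end{document}
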